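\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\bf #1.}]}
 {\hfill\qedsymbol\endtrivlist}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\ep{\varepsilon}
\newcommand\ii{\sqrt{-1}}

\title{A bi-Pfaffian formula for branching and immigration on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a conjecture of Povolotsky, Tribe and Zaboronski on Brownian
particles on a circle.
For coalescing particles with branching, the $n$-point intensity is the
average of two Pfaffians, and for annihilating particles with pairwise
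immigration it is one Pfaffian.
The formula holds for every deterministic initial state, and comes from an
exact formula for random walks on a ring with edge-dependent rates.
\end{abstract}

\section{Introduction}

Let $\eta_t\subset\Z/N\Z$ ($N\ge3$) be the set of sites occupied at time $t$
by a particle system on a ring.
The edge $e$ joins the sites $e-1$ and $e$.
A particle jumps from $e-1$ to $e$ at rate $p_e$, and from $e$ to $e-1$ at
rate $q_e$.
We consider two kinds of interaction.
\begin{itemize}
\item[(B)] (branching)
Particles on the same site coalesce.
Along the edge $e$, a particle sends a copy of itself to the right at rate
$(\phi^2-1)p_e$ and to the left at rate $(\phi^2-1)q_e$.
Here $\phi\ge1$, and $p_e-q_e$ does not depend on $e$.
\item[(I)] (immigration)
Particles on the same site annihilate.
At rate $m_e$, one new particle is put on each end of the edge $e$.
\end{itemize}
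We put $\theta=0$, $m_e=0$ in case (B), and $\theta=1$, $\phi=1$ in case (I).
The initial state $\eta_0$ is deterministic, and nonempty in case (B).

Given a function $K(x,y)$, a linear operator $D$ in one variable, and points
$x_1<\dots<x_n$, let $\Pf[K;D](x_1,\dots,x_n)$ be the Pfaffian of the
$2n\times2n$ skew-symmetric matrix with the $2\times2$ blocks
\begin{equation}
\begin{pmatrix}K&D_2K\\ D_1K&D_1D_2K\end{pmatrix}(x_k,x_l)\quad(k<l),
\qquad
\begin{pmatrix}0&D_2K\\ -D_2K&0\end{pmatrix}(x_k,x_k)\quad(k=l).
\label{blocks}
\end{equation}
The subscript of $D$ indicates the variable on which it acts.

R.~Tribe and O.~Zaboronski \cite{TZ} showed that coalescing and annihilating
Brownian motions on the line have $n$-point intensities of the form
$\Pf[K;D]$.
This was extended to walks on $\Z$ in \cite{GPTZ}, and to (B) and (I) on $\Z$
and their diffusive limits in \cite{GTZ}.
The limit of (B) is the point set of the Brownian net \cite{SS}.
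On a circle the answer changes.
A.~Povolotsky, R.~Tribe and O.~Zaboronski \cite{PTZ1}, \cite{PTZ2} proved
that coalescing--annihilating particles on a circle are \emph{bi-Pfaffian}:
their intensities are a convex combination of two Pfaffians.
They conjectured that the same is true for Brownian particles with branching
or with pairwise immigration \cite[Remark~2 after Theorem~1]{PTZ2}.

To state the formula, we put
\[
f_t(A)=\phi^{|A|}\,\E\,(-\theta)^{|\eta_t\cap A|}\quad(A\subset\Z/N\Z),
\qquad
v_t(i,j)=f_t([i,j))\quad(i\le j\le i+N),
\]
where $0^0=1$.
Let $\Phi=0$ in case (B) and $\Phi=(-1)^{|\eta_0|}$ in case (I).
For $\ep=\pm1$, we define
\begin{equation}
w_\ep=\frac{1+\ep\Phi}{2},
\qquad
K^\ep_t(i,j)=\frac{v_t(i,j)+\ep\,v_t(j,i+N)}{1+\ep\Phi}.
\label{kernel}
\end{equation}
Terms with $w_\ep=0$ are omitted from all sums over $\ep$.
Thus $w_+=w_-=1/2$ in case (B), while in case (I) only $K^\Phi_t=v_t$ occurs.

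\begin{theorem} \label{thm:ring}
Let $\nabla g(x)=(g(x)-\phi^{-1}g(x+1))/(1+\theta)$.
For $t\ge0$ and integers $x_1<\dots<x_n<x_1+N$, we have
\begin{equation}
\Prob(x_1,\dots,x_n\in\eta_t)
=\sum_\ep w_\ep\Pf[K^\ep_t;\nabla](x_1,\dots,x_n).
\label{ring}
\end{equation}
\end{theorem}

The function $v_t$ is determined by a closed linear equation in two
variables, (\ref{two}) below.

We define the Brownian systems on $\T=\R/\Z$ as diffusive limits, in the same
way as on the line in \cite{GTZ}.
Fix $\omega>0$, and take $p_e=q_e=N^2/2$ together with
\[
\phi=e^{\omega/N},\ b=\omega\quad\text{in case (B)},
\qquad
m_e=\tfrac12N^2(\cosh(\omega/N)-1),\ b=0\quad\text{in case (I)}.
\]
So the branching rate is asymptotic to $\omega N$, and $m_e\to\omega^2/4$.
Put $X^N_t=N^{-1}\eta_t\subset\T$.
In case (B), suppose that $X^N_0$ converges to a nonempty closed set $X_0$ in
the Hausdorff metric.
In case (I), suppose that it converges to a finite set $X_0$ as a counting
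measure, so that $\Phi=(-1)^{|X_0|}$ for large $N$.
Let $u_t(x,y)$ be the bounded solution, in the strip $x\le y\le x+1$, of
\begin{equation}
\begin{gathered}
\partial_tu=\tfrac12\Delta u-\omega^2u,
\qquad u_t(x,x)=1,\qquad u_t(x,x+1)=\Phi,\\
u_0(x,y)=e^{b(y-x)}(-\theta)^{|X_0\cap[x,y)|}\quad\text{a.e.},
\end{gathered}
\label{pde}
\end{equation}
where $0^\infty=0$, and put
$U^\ep_t(x,y)=(u_t(x,y)+\ep\,u_t(y,x+1))/(1+\ep\Phi)$.
The following theorem settles the conjecture.

\begin{theorem} \label{thm:circle}
At positive times, the finite-dimensional distributions of $X^N$ converge to
those of a Markov process $X$ whose values are finite subsets of $\T$.
For $t>0$ and $x_1<\dots<x_n<x_1+1$, the $n$-point intensity of $X_t$ is
\begin{equation}
\rho^{(n)}_t(x_1,\dots,x_n)
=\sum_\ep w_\ep\Pf\left[U^\ep_t;\frac{b-\partial}{1+\theta}\right]
(x_1,\dots,x_n).
\label{circle}
\end{equation}
\end{theorem}

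If we set $\omega=0$ in (\ref{circle}), we obtain the cases $\theta=0,1$ of
\cite[Theorem~1]{PTZ2}.

The dualities and the weight $\phi^{|A|}$ are taken from \cite{GTZ}, and the
splitting into two sectors from \cite{PTZ2}.
For (I), which describes the domain walls of the kinetic Ising chain, the
fermionic solution on a ring goes back to \cite{Fe}.
With branching, the equation for the empty-set probabilities is not invariant
under $A\mapsto A^c$, so it does not split.
The point is that the weight $\phi^{|A|}$ restores this symmetry.

Theorems~\ref{thm:ring} and \ref{thm:circle} are proved in Sections~2 and~3.
Section~4 gives explicit formulae in the translation invariant case and shows
that the second Pfaffian does contribute.
Section~5 treats immigration at a single point, where the kernel is expressed
by the Weierstrass $\wp$-function.

\section{Proof of Theorem~\ref{thm:ring}}

We first derive a linear equation for $f_t$.
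Let $\partial A$ be the set of edges with exactly one end in $A$, and put
$\gamma_e=\frac12(1+\phi^2)(p_e+q_e)+2m_e$.

\begin{lemma} \label{lem:dual}
For every $A\subset\Z/N\Z$, we have
\begin{equation}
\partial_tf_t(A)=\sum_{e\in\partial A}
\bigl(\phi p_ef_t(A\triangle\{e-1\})+\phi q_ef_t(A\triangle\{e\})
-\gamma_ef_t(A)\bigr).
\label{dual}
\end{equation}
In particular, $f_t(\emptyset)=1$ and $f_t(\Z/N\Z)=\Phi$ for all $t$.
\end{lemma}

\begin{demo}{Proof}
Let $h_x$ be $-\theta$ or $1$ according as $x$ is occupied or not, and let
$H_A=\prod_{x\in A}h_x$.
Let $s$ and $s'$ be the ends of an edge $e$.
A jump from $s$ to $s'$, a branching from $s$ to $s'$, and an immigration
replace $(h_s,h_{s'})$ by
\[
(1,h_sh_{s'}),\qquad(h_s,h_sh_{s'}),\qquad(-h_s,-h_{s'}),
\]
respectively.
The first two rules remain valid when $s$ is empty.
Since $h_s^2=h_s$ in case (B), none of these events changes $H_A$ if
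$e\notin\partial A$.
If $e\in\partial A$, then a jump changes $H_A$ into $H_{A\triangle\{s\}}$,
and an immigration changes it into $-H_A$.
A branching changes it into $H_{A\cup\{s\}}$.

Let $r$ be the rate of jumps from $s$ to $s'$.
Then $s$ is removed from $A$ at rate $r$ if $s\in A$, and is added to $A$ at
rate $\phi^2r$ if $s\notin A$.
After multiplication by $\phi^{|A|}$, the gain term is
$\phi rf_t(A\triangle\{s\})$ in both cases.
The loss rate at the edge $e\in\partial A$ is
\[
p_e+\phi^2q_e+2m_e\quad\text{if $e-1\in A$},
\qquad
\phi^2p_e+q_e+2m_e\quad\text{if $e\in A$}.
\]
These two rates are $\gamma_e\mp\frac12(\phi^2-1)(p_e-q_e)$.
The last term does not depend on $e$, and the two kinds of edges are equally
numerous in $\partial A$.
Hence the total loss rate is $\sum_{e\in\partial A}\gamma_e$.
\end{demo}

Put $Lg(e)=\phi p_eg(e-1)+\phi q_eg(e+1)-\gamma_eg(e)$.
For an interval $A$, the lemma reads
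\begin{equation}
\partial_tv_t=(L_1+L_2)v_t\quad(i<j<i+N),
\qquad v_t(i,i)=1,\quad v_t(i,i+N)=\Phi.
\label{two}
\end{equation}

The next identity takes care of the initial state.
In a different notation, it is the case $t=0$ of \cite[Lemma~4]{PTZ2}.
We prove it by the method of \cite{O}, reducing it to four variables through
the relation (see \cite{Kn})
\begin{equation}
\Pf M\,\Pf M^{1234}
=\Pf M^{12}\Pf M^{34}-\Pf M^{13}\Pf M^{24}+\Pf M^{14}\Pf M^{23}.
\label{condensation}
\end{equation}
Here $M$ is skew-symmetric of even order, and the superscripts list the
deleted rows and columns.

\begin{lemma} \label{lem:initial}
Let $\xi,\zeta,P_1,\dots,P_{2n}$ be indeterminates.
For a set $J=\{j_1<\dots<j_{2r}\}$, put
$z_J=\prod_{k=1}^rP_{j_{2k}}/P_{j_{2k-1}}$ and $G_J=\xi z_J+\zeta z_J^{-1}$.
Then
\[
\Pf(G_{kl})_{1\le k<l\le2n}=(\xi+\zeta)^{n-1}G_{\{1,\dots,2n\}}.
\]
\end{lemma}

\begin{demo}{Proof}
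The claim is clear for $n\le1$.
Let $n\ge2$ and $R=\{5,\dots,2n\}$.
By (\ref{condensation}) and induction on $n$, it remains to check that
\[
G_{12R}G_{34R}-G_{13R}G_{24R}+G_{14R}G_{23R}=G_{1234R}G_R.
\]
The substitution $(\xi,\zeta)\to(\xi z_R,\zeta z_R^{-1})$ reduces this to the
case $R=\emptyset$.
The coefficients of $\xi^2$ and $\zeta^2$ then agree because
\[
z_{12}z_{34}=z_{1234},\qquad z_{13}z_{24}=z_{14}z_{23},
\]
and those of $\xi\zeta$ agree because
\[
z_{12}/z_{34}=z_{13}/z_{24},\qquad z_{14}/z_{23}=z_{1234}.
\]
\end{demo}

We call a sequence of integers $d=(d_1,\dots,d_{2n})$ \emph{admissible} if
$d_1\le\dots\le d_{2n}\le d_1+N$, and \emph{strict} if all these inequalities
are strict.
For admissible $d$, let $A(d)$ be the image of
$\bigcup_k[d_{2k-1},d_{2k})$ in $\Z/N\Z$, and put
\[
F^\ep_t(d)=f_t(A(d))+\ep f_t(A(d)^c).
\]

\begin{prop} \label{prop:sector}
For $\ep=\pm1$ and admissible $d$, we have
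\begin{equation}
\Pf\bigl(F^\ep_t(d_k,d_l)\bigr)_{1\le k<l\le2n}
=(1+\ep\Phi)^{n-1}F^\ep_t(d).
\label{sector}
\end{equation}
\end{prop}

\begin{demo}{Proof}
We use induction on $n$, the case $n=1$ being trivial.
Let $n\ge2$, and let $E_t(d)$ be the left side of (\ref{sector}) minus the
right side.
We establish four properties of $E_t$.

(i) $E_0=0$.
Indeed $f_0(A)=\prod_{x\in A}a_x$, where $a_x=\phi h_x$ is evaluated at
$\eta_0$.
Regard the $a_x$ as indeterminates, and apply Lemma~\ref{lem:initial} with
$P_k=\prod_{d_1\le x<d_k}a_x$, $\xi=1$ and
$\zeta=\ep\prod_{x\in\Z/N\Z}a_x$.
The resulting identity is polynomial in the $a_x$, so it holds for all their
values.

(ii) $E_t(d)=0$ if $d_k=d_{k+1}$.
Deleting these two entries does not change $A(d)$.
In the matrix, the rows $k$ and $k+1$ agree outside the columns $k$ and
$k+1$, and the $(k,k+1)$ entry is $1+\ep\Phi$.
So the Pfaffian is $1+\ep\Phi$ times that of the shorter sequence, and the
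induction hypothesis applies.

(iii) $E_t(d_2,\dots,d_{2n},d_1+N)=\ep E_t(d)$.
This shift replaces $A(d)$ by its complement, so it multiplies $F^\ep_t(d)$
by $\ep$.
In particular, $F^\ep_t(d_l,d_1+N)=\ep F^\ep_t(d_1,d_l)$.
Therefore the expansion of the shifted Pfaffian along its last column is
$\ep$ times the expansion of the original one along its first row.

(iv) $\partial_tE_t(d)=(L_1+\dots+L_{2n})E_t(d)$ for strict $d$.
Both $A(d)$ and $A(d)^c$ have the boundary $\{d_1,\dots,d_{2n}\}$.
Toggling the site $d_k-1$ or $d_k$ replaces $d_k$ by $d_k-1$ or $d_k+1$,
respectively.
Hence $F^\ep_t(d)$ satisfies this equation by Lemma~\ref{lem:dual}.
The Pfaffian satisfies it as well, since each entry satisfies it in two
variables and each $d_k$ occurs exactly once in every term.

By (ii) and (iii), $E_t$ vanishes at all admissible sequences that are not
strict.
There are finitely many strict sequences up to translation by $N$.
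So (iv) is a finite homogeneous linear system of differential equations, and
(i) gives $E_t=0$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:ring}}
If $w_\ep\ne0$, then (\ref{sector}) says that
$F^\ep_t(d)=2w_\ep\Pf(K^\ep_t(d_k,d_l))$.
If $w_\ep=0$, then we are in case (I), where the conservation of parity gives
$f_t(A^c)=\Phi f_t(A)$ and hence $F^\ep_t=0$.
Consequently
\begin{equation}
f_t(A(d))=\sum_\ep w_\ep\Pf\bigl(K^\ep_t(d_k,d_l)\bigr)_{1\le k<l\le2n}.
\label{sets}
\end{equation}
Take $d=(x_1,y_1,\dots,x_n,y_n)$ with $y_k\in\{x_k,x_k+1\}$, and apply
$\nabla$ in each variable $y_k$ at $y_k=x_k$.
The left side becomes
\[
\E\prod_{k=1}^n\frac{1-h_{x_k}}{1+\theta}=\Prob(x_1,\dots,x_n\in\eta_t).
\]
On the right side, $y_k$ occurs in only one row and the corresponding column,
and the Pfaffian is linear in that row.
So $\nabla$ acts on the entries, and we obtain the blocks (\ref{blocks}).
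\end{demo}

\section{Proof of Theorem~\ref{thm:circle}}

We show that the kernels converge together with their differences, and then
pass to the limit in (\ref{ring}).
In both cases we now have
\[
Lg(e)=\alpha_N\bigl(g(e-1)+g(e+1)-2\cosh(\omega/N)g(e)\bigr),
\qquad \alpha_N=\phi N^2/2.
\]
Put
\[
S^\ep(\ell)=\frac{e^{-\omega\ell}+\ep e^{-\omega(1-\ell)}}{1+\ep e^{-\omega}},
\qquad
\Lambda_\ep=\{k\in\R:e^{\ii k}=-\ep\}.
\]
Then $S^\ep(0)=1$ and $S^\ep(1-\ell)=\ep S^\ep(\ell)$, and $L_1+L_2$
annihilates $S^\ep((j-i)/N)$.

\begin{lemma} \label{lem:kernel}
Let $w_\ep\ne0$ and $t>0$.
Then
\begin{equation}
U^\ep_t(x,y)=S^\ep(y-x)+\sum_{k,l\in\Lambda_\ep}
c_{kl}\,e^{-(\omega^2+(k^2+l^2)/2)t}e^{\ii(kx+ly)},
\label{series}
\end{equation}
where $c_{kl}=-c_{lk}$ is bounded by a constant depending only on $\omega$.
Moreover $K^\ep_t(i,j)=U^{\ep,N}_t(i/N,j/N)$ for smooth functions
$U^{\ep,N}_t$ that converge to $U^\ep_t$ uniformly on the strip, with all
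derivatives.
\end{lemma}

\begin{demo}{Proof}
Put $W^N_t(i,j)=K^\ep_t(i,j)-S^\ep((j-i)/N)$ for $i\le j\le i+N$.
This function vanishes for $j=i$ and $j=i+N$, and
$W^N_t(j,i+N)=\ep W^N_t(i,j)$.
So it extends to $\Z^2$ with
\[
W^N_t(j,i)=-W^N_t(i,j),\qquad W^N_t(i+N,j)=-\ep W^N_t(i,j).
\]
The extension satisfies $\partial_tW^N=(L_1+L_2)W^N$ everywhere.
For $i\not\equiv j$ this follows from (\ref{two}) and these symmetries, and
for $i\equiv j$ both sides vanish by skew-symmetry.
Expanding in Fourier modes, we get
\begin{equation}
W^N_t(i,j)=\sum_{k,l\in\Lambda_\ep\cap(-\pi N,\pi N]}
c^N_{kl}\,e^{-(\lambda_N(k)+\lambda_N(l))t}e^{\ii(ki+lj)/N},
\label{fourier}
\end{equation}
where
\[
c^N_{kl}=\frac1{N^2}\sum_{0\le i,j<N}W^N_0(i,j)e^{-\ii(ki+lj)/N},
\qquad
\lambda_N(k)=2\alpha_N\Bigl(\cosh\frac\omega N-\cos\frac kN\Bigr).
\]
We have $\lambda_N(k)\to(\omega^2+k^2)/2$, and $\lambda_N(k)\ge2k^2/\pi^2$
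for $|k|\le\pi N$.

The functions $v_0(\lfloor Nx\rfloor,\lfloor Ny\rfloor)$ are bounded by
$e^\omega$ and converge to $u_0(x,y)$ almost everywhere.
In case (I) this is clear for $x,y\notin X_0$.
In case (B) it can fail only if $X_0$ meets $[x,y]$ but not $(x,y)$, and then
$x$ or $y$ is one of the countably many endpoints of the arcs complementary
to $X_0$.
Hence the $c^N_{kl}$ are uniformly bounded.
They converge to the Fourier coefficients $c_{kl}$ of the function
$U^\ep_0(x,y)-S^\ep(y-x)$, extended in the same way.

Let $U^{\ep,N}_t(x,y)$ be the sum of $S^\ep(y-x)$ and the right side of
(\ref{fourier}) with $(i,j)=(Nx,Ny)$.
By dominated convergence, it tends to the right side of (\ref{series}), which
we call $\tilde U^\ep_t$, with all derivatives.
The series in (\ref{series}) is $e^{-\omega^2t}$ times the heat flow of a
bounded function.
Therefore $\sum_\ep w_\ep\tilde U^\ep_t$ is a bounded solution of
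(\ref{pde}).
Such a solution is unique by the Feynman--Kac formula, so this sum is $u_t$.
Finally, the relation $\tilde U^\ep_t(y,x+1)=\ep\tilde U^\ep_t(x,y)$ gives
$\tilde U^\ep_t=U^\ep_t$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:circle}}
Fix $t>0$, and multiply (\ref{ring}) by $N^n$.
This replaces $\nabla$ by $N\nabla$, which tends to $(b-\partial)/(1+\theta)$
on the scale $1/N$.
By Lemma~\ref{lem:kernel}, the entries of the blocks converge uniformly and
are bounded by a constant $C$ independent of $N$ and $n$.
So, for each $n$, the rescaled correlation function converges uniformly to
the right side of (\ref{circle}).
Hadamard's inequality also gives
\begin{equation}
N^n\,\Prob(x_1,\dots,x_n\in\eta_t)\le C^n(2n)^{n/2}.
\label{hadamard}
\end{equation}

The case $n=1$ of (\ref{hadamard}) shows that the laws of the counting
measures $X^N_t$ are tight.
For a continuous function $g$ on $\T$, we have
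\[
\E\prod_{x\in X^N_t}(1+g(x))
=\sum_{n\ge0}\ \sum_{0\le x_1<\dots<x_n<N}
\Prob(x_1,\dots,x_n\in\eta_t)\prod_{k=1}^ng(x_k/N).
\]
The $n$th term is at most $(C\|g\|_\infty)^n(2n)^{n/2}/n!$ in absolute value,
so the sum converges term by term as $N\to\infty$.
Thus the Laplace functionals converge, and $X^N_t$ converges in law to a
point process $X_t$.
Taking $g=1$, we see that $\E\,2^{|X^N_t|}$ is bounded.
Hence the factorial moment measures converge too, and their limits have the
densities (\ref{circle}).
Since the second one has a density, $X_t$ is simple.

The law of $X_t$ depends only on $X_0$ and not on the approximating sequence.
For $s>0$, Skorokhod's theorem allows us to assume that $X^N_s\to X_s$ almost
surely as counting measures.
The set $X_s$ is finite, and in case (B) it is nonempty and the convergence
also holds in the Hausdorff metric.
So what we have proved applies with $X^N_s$ as the initial state.
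The Markov property of $X^N$ and induction on the number of times now give
the convergence of the finite-dimensional distributions to those of a Markov
process.
\end{demo}

\section{Translation invariant case}

We first let $t\to\infty$.
The limits below are the known reversible laws: the Poisson process of
intensity $2\omega$ conditioned to be nonempty, and the Poisson process of
intensity $\omega/2$ conditioned on its parity.
Theorem~\ref{thm:circle} supplies the rate of convergence.

\begin{prop} \label{prop:limit}
For each $n\ge1$, uniformly in the points and in $X_0$, we have
$\rho^{(n)}_t=\rho^{(n)}_\infty+O(e^{-(\omega^2+\pi^2)t})$ as $t\to\infty$,
where
\[
\rho^{(n)}_\infty=\frac{(2\omega)^n}{1-e^{-2\omega}}\quad\text{in case (B)},
\qquad
\rho^{(n)}_\infty=\Bigl(\frac\omega2\Bigr)^n
\frac{1+(-1)^n\Phi e^{-\omega}}{1+\Phi e^{-\omega}}\quad\text{in case (I)}.
\]
\end{prop}

\begin{demo}{Proof}
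Distinct $k,l\in\Lambda_\ep$ satisfy $k^2+l^2\ge2\pi^2$, and $c_{kk}=0$.
So by (\ref{series}) we may replace $U^\ep_t$ by $S^\ep(y-x)$, with the
stated error.
Lemma~\ref{lem:initial} with $P_k=e^{-\omega d_k}$ gives
\[
\Pf\bigl(S^\ep(d_l-d_k)\bigr)_{k<l}
=S^\ep\Bigl(\sum_k(d_{2k}-d_{2k-1})\Bigr).
\]
Applying $D=(b-\partial)/(1+\theta)$ in each $d_{2k}$ at $d_{2k}=d_{2k-1}$,
we find $\Pf[S^\ep;D]=(D^nS^\ep)(0)$.
The sum of these values with the weights $w_\ep$ is $\rho^{(n)}_\infty$.
\end{demo}

Next we start (B) from the whole circle.
Put
\[
V(\ell)=\frac{\sinh\omega(1-\ell)}{\sinh\omega}
-\sum_{j\ge1}\frac{2\pi j}{\omega^2+\pi^2j^2}\,
e^{-(\omega^2+\pi^2j^2)t}\sin\pi j\ell,
\qquad g(\ell)=V(1-\ell).
\]

\begin{prop} \label{prop:full}
In case (B) with $X_0=\T$, we have, for $t>0$ and $0<\ell<1$,
\begin{align}
\rho^{(1)}_t&=\frac{2\omega}{1-e^{-2\omega}}
+\sum_{j\ge1}\frac{2\pi^2j^2}{\omega^2+\pi^2j^2}\,e^{-(\omega^2+\pi^2j^2)t},
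\label{density}\\
\rho^{(2)}_t(x,x+\ell)&=\bigl((\rho^{(1)}_t)^2+VV''-V'^2\bigr)
+\bigl(g'(0)^2+gg''-g'^2\bigr).
\label{pair}
\end{align}
The first bracket is $\Pf[u_t;\omega-\partial]$.
The second is not identically zero in $\ell$ for any $t>0$.
\end{prop}

\begin{demo}{Proof}
Here $u_0=0$, and separation of variables in (\ref{pde}) gives
$u_t(x,y)=V(y-x)$.
Hence $U^\pm_t=V\pm g$ and $\rho^{(1)}_t=\omega-V'(0)$, which is
(\ref{density}).
For $n=2$ the Pfaffian is a quadratic form, so the average in (\ref{circle})
is $\Pf[V;\omega-\partial]+\Pf[g;\omega-\partial]$.
Expanding both terms and using $g(0)=0$, we get (\ref{pair}).

If the second bracket vanished identically, differentiation would give
$gg'''=g'g''$.
Since $g$ is analytic, $g''/g$ would be constant.
This is impossible, because $g$ contains every mode $\sin\pi j\ell$ with a
nonzero coefficient.
\end{demo}

Formula (\ref{density}) is the analogue on the circle of the density formula
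for the Brownian net in \cite{SS}.
It shows that the exponent in Proposition~\ref{prop:limit} is attained.
By (\ref{pair}), the single Pfaffian built from $u_t$, which is the answer on
the line, is incorrect on the circle.
We do not exclude a representation by one Pfaffian with an unrelated kernel.

\section{Point source case}

Theorem~\ref{thm:ring} also covers inhomogeneous immigration.
Consider (I) with $p_e=q_e=1$, $m_0=m$, and $m_e=0$ for the other edges.
Let $\wp$ be the Weierstrass function with periods $2$ and $2\ii$.
It maps the open unit square conformally onto the lower half plane, where we
take $\arg$ in $(-\pi,0)$.

\begin{prop}
Let $t\to\infty$, $m\to\infty$ and $N\to\infty$, in this order.
On the open arc $(0,1)$, the set $N^{-1}\eta_t$ converges in law, in the
vague topology, to a point process with the intensities
$\Pf[K;-\partial/2]$, where
\begin{equation}
K(x,y)=2+\frac2\pi\arg\wp(x+\ii\,y).
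\label{wp}
\end{equation}
The limit does not depend on the parity of $\eta_0$.
\end{prop}

\begin{demo}{Proof}
The operator in (\ref{two}) generates a killed random walk that leaves the
strip almost surely.
So $v_t$ tends to the stationary solution $v$ as $t\to\infty$.
We have $|v|\le1$, and therefore $|v|\le4/(4+2m)$ at interior points of the
strip with $i\equiv0$ or $j\equiv0$.
As $m\to\infty$, the function $v$ thus tends to the discrete harmonic
function on the triangle $0<i<j<N$ that equals $1$ on the diagonal and $0$ on
the other two sides.
The skew-symmetric extension $h_N$ of $1-v$ is then discrete harmonic in the
square $0<i,j<N$.
It equals $1$ on the left and top sides, and $-1$ on the other two.

By the invariance principle, $h_N$ converges after rescaling to the bounded
harmonic function $h$ on the unit square with the same boundary values.
Bounded discrete harmonic functions have locally bounded difference quotients
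of all orders \cite{CFL}, so these quotients converge locally uniformly as
well.
Now $\wp$ is positive on the bottom and right sides of the square, and
negative on the top and left sides.
Hence $h=-1-(2/\pi)\arg\wp$, that is, $1-h=K$.
The passage from (\ref{ring}) to the limiting point process is the same as in
Section~3, on each compact subarc of $(0,1)$.
\end{demo}

In particular, the density of this steady state is
$-\pi^{-1}\operatorname{Re}(\wp'/\wp)(x+\ii\,x)$.
If we replace $\wp(z)$ by its leading term $z^{-2}$, then (\ref{wp}) becomes
$(4/\pi)\arctan(x/y)$, the kernel for a point source on the line in
\cite{GTZ}.

\end{document}
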